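# Semiinfinite cohomology of exchange algebras and deformed W-algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Semiinfinite cohomology of graded Lie algebras goes back to Feigin [F] and Voronov [V]. Arkhipov [Ar] extended it to associative algebras $A=B\otimes N$ built from two subalgebras. His theory involves a second algebra $A^\sharp$. The cohomology pairs modules over $A$ with modules over $A^\sharp$, and the two categories of Verma modules are antiequivalent. For an affine Lie algebra at level $k$, the second algebra is the one at level $-k-2h^\vee$.

The deformed W-algebras of [SKAO], [AKOS], [FF], [FR] lie outside this setting. Their relations are infinite sums, their creation modes do not close on themselves, and they are not vertex algebras. We know of no BRST complex for them in the literature, even for the deformed Virasoro algebra. We construct semiinfinite cohomology for a class of algebras containing them, and we determine the second algebra in every Lie type.

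**1.1.** An *exchange algebra* is generated by the modes of fields $T_i(z)$ subject to
$$f_{ij}(w/z)T_i(z)T_j(w)=f_{ij}(z/w)T_j(w)T_i(z),\qquad f_{ij}(x)=\exp\sum_{n>0}(1-g_n)_{ij}\frac{x^n}{n},$$
where the $g_n$ are invertible symmetric matrices. A *PBW deformation* is obtained by adding lower terms, possibly nonlinear, while keeping the monomial basis. For every PBW deformation $W$ we prove the following (Theorems 3.3 and 4.3).

- There is a PBW deformation $W^\sharp$ of the exchange algebra with matrices $g_n^{-1}$, together with a BRST operator $Q$, $Q^2=0$. It acts on $M\otimes M'\otimes\mathcal G$, where $M$ is a $W$-module, $M'$ is a $W^\sharp$-module and $\mathcal G$ is a ghost Fock space. The pair $(W^\sharp,Q)$ is essentially unique.
- There is an exact antiequivalence $\mathbb D$ between the categories of $W^\sharp$-modules and $W$-modules with Verma flags.
- If $M'$ has a Verma flag, the cohomology of $Q$ in degree zero is $\operatorname{Ext}^\bullet_W(\mathbb DM',M)$.

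Thus the anomaly inverts the matrices $g_n$. For example, the principal $\mathcal Z$-algebra of $\widehat{\mathfrak{sl}}_2$ at level $k$ has $g_n=1+4/k$ for odd $n$ and $g_n=1$ for even $n$ (see [O]). Inversion is then the critical shift $k\mapsto-k-4$.

**1.2.** Let $\mathfrak g$ be any simple Lie algebra, and let $C(q,t)$ be its deformed Cartan matrix from [FR]. The exchange functions of Frenkel and Reshetikhin correspond to $g_n=C(q^n,t^{-n})C(q^n,t^n)^{-1}$. For all $(q,t)$ outside the explicit curves listed in 5.1 we prove the following (Theorem 5.4).

- The PBW deformations of this exchange algebra along the root cone are classified by one constant for each simple root.
- Those with all constants nonzero are isomorphic to a single algebra $W_{q,t}(\mathfrak g)$.
- $W_{q,t}(\mathfrak g)^\sharp\cong W_{q,1/t}(\mathfrak g)$.

So the BRST complex and the duality of Verma modules exist in every type.

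We define $W_{q,t}(\mathfrak g)$ by this rigidity property. In type $A$ it is the algebra of [AKOS], [FF]. In general, [FR] define their algebra by screening operators and conjecture that it contains fundamental fields; see [BP] and [As] for known cases. We show that such fields generate our algebra whenever their relations close (5.6). We neither prove nor use this closure property outside type $A$. The operator $Q$ lies in a completed mode algebra, and we do not claim that it is the integral of a local current.

**1.3.** The triangular theory was developed further by Soergel [S] and Positselski [P]. For undeformed W-algebras, the BRST complex of $W_3$ is studied in [BMP], and Dhillon [D] constructed semiinfinite cohomology and Feigin–Fuchs duality in the principal case. Koszul duality for algebras with similar functional models appears in [DFR]. Our rigidity argument is an infinite-dimensional counterpart of the analysis of smoothable weights in [LM] and [MPS]. The filtration in 5.2 is of the kind used in [FS].

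The second section resolves exchange algebras and describes their deformation complex. The third constructs $W^\sharp$ and $Q$, and the fourth proves the duality. The last section treats deformed W-algebras.

**1.4. Conventions.** We work over $\mathbb C$. Let $I$ be a finite set of colours. Put $P=\bigoplus_{i\in I}\mathbb Z\omega_i$ and $|\lambda|=\sum\lambda_i$, and let $P_+$ be the monoid generated by the $\omega_i$.

Fix a homomorphism $\operatorname{ht}:P\to\mathbb Z$ and a submonoid $\Gamma\subset P$ such that $\operatorname{ht}$ is positive on the $\omega_i$ and on $\Gamma\setminus0$. The weights $\lambda-\beta$ with $\beta\in\Gamma\setminus0$ are called *lower* than $\lambda$. Only finitely many of them lie in $P_+$.

Every variable has a colour, so it runs over $I\times\mathbb C^\times$. For lists of variables $z,w$ we use the following notation:

- $\operatorname{wt}z$ is the sum of the $\omega_i$ over the colours of the entries of $z$;
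- $p_n(z)\in\mathbb C^I$ is the vector of $n$-th power sums, taken colour by colour;
- $(z|w)=\prod(z_a-w_b)$, over pairs of equal colour, and $\mathsf v(z)=\prod_{a<b}(z_a|z_b)$.

The symbol $\operatorname{CT}$ denotes the constant term, summed over colours. Commutators and tensor products obey the sign rule.

## 2. Exchange algebras and the cobar construction

**2.1.** Fix invertible symmetric $I\times I$ matrices $g_n=g_{-n}$, $n\ne0$, and put $a_n=1-g_n$. For $z,w$ of colours $i,j$ set $f(z,w)=\exp\sum_{n>0}(a_n)_{ij}(w/z)^n/n$.

Take letters $T_{i,n}$ of weight $\omega_i$ and degree $-n$. Write $T(z)=\sum_nT_{i,n}z^{-n}$ for $z$ of colour $i$. The *depth* of a word is the maximum of $-\deg u$ over its final segments $u$, including the empty one.

Let $\mathcal T$ be the direct sum, over weights and degrees, of the spaces of series that contain finitely many words of each depth. This is an algebra, and the series of depth $>e$ form a left ideal. Closures are taken with respect to depth, among series of fixed degree and bounded height. The algebra $\mathcal T$ acts on every graded space, bounded below, with operators $T_{i,n}$ of degree $-n$. All our modules are of this kind.

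For series $X(z),Y(w)$ in two lists of variables put
$$X(z)\circ Y(w)=\prod_{a,b}f(z_a,w_b)\,X(z)Y(w),\qquad T[w]=T(w_1)\circ\dots\circ T(w_m).$$
The coefficients of $T[w]$ are the *twisted words*. Order the letters first by $n$ and then by colour. A word is *ordered* if it is nondecreasing. There are finitely many ordered words of given weight, degree and depth.

**Definition:** The exchange algebra $Z$ is the quotient of $\mathcal T$ by the closed ideal generated by the coefficients of $T[z_1,z_2]-T[z_2,z_1]$.

**2.2.** Let $\Omega$ be built like $\mathcal T$, with the coefficients of antisymmetric series $\xi(z_1,\dots,z_k)$, $k\ge1$, as letters. This series has weight $\operatorname{wt}z$ and homological degree $k-1$. The coefficient of $\prod z_a^{m_a}$ has degree $\sum m_a$. We identify $\xi(z_1)$ with $T(z_1)$, so $\Omega_0=\mathcal T$.

By a derivation we mean a continuous derivation preserving the degree. It may be prescribed arbitrarily on letters, because substituting for a letter never decreases depth. Put
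$$d_0\xi(z)=\sum\pm\,\xi(z')\circ\xi(z''),$$
summing over splittings of $z$ into two nonempty sublists. The signs are the usual cobar signs: for odd variables $\theta_a$, the element $\tau=\sum_{S\neq\emptyset}\xi(z_S)\theta_S$ satisfies $d_0\tau+\tau\circ\tau=0$.

**Lemma:** $(\Omega,d_0)$ is a complex that contracts onto the space of all series in ordered twisted words, by a homotopy that does not decrease depth. In particular, these series are exactly the elements of $Z=H_\bullet(\Omega,d_0)$.

**Proof.** Replacing products of the series $\xi$ by $\circ$-products is a continuous linear map $\Omega\to\Omega$ that does not decrease depth. Its inverse is given in the same way by $f^{-1}$. It carries the differential for $f=1$ to $d_0$. So we may assume $f=1$.

Now the complex splits into finite-dimensional pieces, one for each multiset of indices $(i,n)$. Write the indices of each letter in decreasing order. A word of $\Omega$ then has an underlying word in the $T_{i,n}$. The two have the same depth, since partial sums are convex along a decreasing run.

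No term of $d_0$ decreases depth. Each term either keeps the underlying word or makes it lexicographically smaller. For a fixed underlying word, the terms that keep it form the complex of subsets of its set of descents. This complex is acyclic unless the word is ordered. Hence the inclusion of ordered words is a quasiisomorphism on each graded piece of the depth filtration, and the contraction follows. ∎

Twisting and reordering only increase the sums $n_a+\dots+n_m$. So in $Z$ the ordered words and the ordered twisted words differ by a unitriangular matrix, finite modulo each depth. Either family is a topological basis.

**2.3. Definition:** A *PBW deformation* of $Z$ is a quotient $W$ of $\mathcal T$ by closed relations
$$T[z_1,z_2]-T[z_2,z_1]=\Phi(z_1,z_2)\tag{1}$$
in which no nonzero series in ordered twisted words vanishes. Here $\Phi$ is antisymmetric and homogeneous for the degree, and its weights are lower than $\operatorname{wt}(z_1,z_2)$. An *equivalence* of PBW deformations is an isomorphism of the form $T\mapsto T+\text{lower terms}$.

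By Lemma 2.2 and induction on height, a series of depth $>e$ equals in $W$ a series in ordered words of depth $>e$. We thus identify $W$ with $Z$ as a vector space. The two products differ by lower terms.

Suppose that $d=d_0+\sum_{\beta\in\Gamma\setminus0}d_\beta$ is a differential on $\Omega$, where $d_\beta$ is a derivation lowering weights by $\beta$. Only finitely many $d_\beta$ act on a given weight. The perturbation lemma, applied to Lemma 2.2, shows that $H_0(\Omega,d)$ is a PBW deformation.

**2.4.** Let $K^k(\beta)$ be the space of antisymmetric homogeneous series $\Phi(z_1,\dots,z_k)$ with values in $Z$ and of weight $\operatorname{wt}z-\beta$. Put
$$\delta\Phi(z_0,\dots,z_k)=\sum_a(-1)^a\bigl(T(z_a)\circ\Phi(z_{\hat a})-\Phi(z_{\hat a})\circ T(z_a)\bigr),$$
where $z_{\hat a}$ is the list with $z_a$ omitted.

Let $\operatorname{Der}^k(\beta)$ consist of the derivations of $\Omega$ of homological degree $1-k$ that lower weights by $\beta$. The differential is $[d_0,\cdot]$. Evaluating on $\xi(z_1,\dots,z_k)$ and projecting to $Z$ gives, up to signs, a surjective map of complexes
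$$\operatorname{Der}^\bullet(\beta)\longrightarrow K^{\ge1}(\beta).\tag{2}$$
It is a quasiisomorphism. Indeed, its kernel has a complete filtration by the number of variables, and the graded pieces are acyclic by Lemma 2.2.

The coordinates of $T[w]$ in the basis of ordered twisted words are monomial symmetric functions. Therefore $K^k(\beta)$ is dual to the degree zero part of the following space $K_k(\beta)$. It consists of Laurent polynomials $\varphi(z;w)$, antisymmetric in $z=(z_1,\dots,z_k)$ and symmetric in $w$, with $\operatorname{wt}z-\operatorname{wt}w=\beta$. Up to nonzero factors, $\delta$ is dual to
$$\partial\varphi(z;w)=\operatorname{CT}_y\,\bigl(E_\infty(y)-E_0(y)\bigr)\varphi(y,z;y,w),\tag{3}$$
where
$$E_\infty(y)=\frac{\prod f(y,z_a)}{\prod f(y,w_b)},\qquad E_0(y)=\frac{\prod f(z_a,y)}{\prod f(w_b,y)}.$$

**2.5. Lemma:** Let $d$ be as in 2.3 and let $W$ be a PBW deformation. Let $\phi:\Omega\to W$ be a homomorphism that sends $T$ to $T+\text{lower terms}$ and kills the other letters. Suppose that $\phi d$ lowers heights by at least $h>0$, and let $\operatorname{ht}\beta=h$.

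(i) The $\beta$-component of $\phi d\,\xi(z_1,z_2)$ is a cocycle in $K^2(\beta)$.

(ii) Adding $\Psi\in K^1(\beta)$ to $\phi(T)$ changes this cocycle by $\pm\delta\Psi$.

(iii) If $\phi d=0$, then $\phi$ induces an equivalence $H_0(\Omega,d)\to W$.

**Proof.** For (i), take the leading part of $\phi d\,(d\xi(z_1,z_2,z_3))=0$. For (ii), linearize $\phi\, d_0\xi(z_1,z_2)$. In (iii) the induced map is the identity on associated graded algebras. ∎

## 3. The algebra $W^\sharp$ and semiinfinite cohomology

Primes denote objects attached to the matrices $g'_n=g_n^{-1}$. In particular $a'_n=1-g_n^{-1}$.

**3.1.** Take oscillators with $[b_{i,n},b_{j,m}]=n\delta_{ij}\delta_{n+m,0}$, and put $\mathcal G=\mathbb C[b_{i,-n}]_{n>0}\otimes\mathbb C[\mathbb Z^I]$. The vacuum of charge $N\in\mathbb Z^I$ has degree $\sum N_i(N_i-1)/2$, weight $-\sum N_i\omega_i$ and ghost number $\sum N_i$. The oscillator $b_{i,-n}$ has degree $n$. Let $\epsilon_i$ be the operators raising $N_i$ by one, with signs chosen so that distinct $\epsilon_i$ anticommute.

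For a family of vectors $x_n$ and a variable $z$ of colour $i$ write
$$e_-(x)=\exp\sum_{n>0}\frac{x_{i,-n}z^n}{n},\qquad e_+(x)=\exp\Bigl(-\sum_{n>0}\frac{x_{i,n}z^{-n}}{n}\Bigr).$$
We use two ghost fields on the same space:
$$c(z)=\epsilon_iz^{N_i}e_-(b)\,e_+(gb),\qquad c'(z)=\epsilon_iz^{N_i}e_-(g^{-1}b)\,e_+(b).$$
The change of oscillators $b_{-n}\mapsto g_n^{-1}b_{-n}$, $b_n\mapsto g_nb_n$ shows that the construction is symmetric in $g$ and $g'$. For $g=1$ both fields equal the free fermion $c^0(z)$.

Put $c[z]=\prod_{a<b}f(z_a,z_b)^{-1}c(z_1)\cdots c(z_k)$, and define $c'[z]$ in the same way using $f'$. Since $a_n+g_n=1$, the series $c[z]$ is $\mathsf v(z)$ times a normally ordered product. It is antisymmetric. The contraction of $c(z)$ with $c'(w)$ is that of free fermions, so $c$ and $c'$ anticommute.

Let $W,W'$ be PBW deformations of $Z,Z'$. Let $W\hat\otimes W'$ consist of the series that have finitely many terms for each bound on the two depths. Define $\mathcal E(W,W')$ as the space of matrices, indexed by a monomial basis of $\mathcal G$ and with entries in $W\hat\otimes W'$, of total degree zero and with total weights in $-\Gamma$. It is graded by ghost number.

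Each entry involves finitely many weights. In a fixed column the degrees of the entries tend to $-\infty$, so one of the two depths of each term tends to $+\infty$. Hence $\mathcal E(W,W')$ is an algebra, and it acts on $M\otimes M'\otimes\mathcal G$ for all modules $M,M'$. Put
$$Q_0=\operatorname{CT}\bigl(T(z)c(z)+T'(z)c'(z)\bigr).$$

Write $\mathcal E_0=\mathcal E(Z,Z')$, and let $\mathcal E_0(\beta)$ be its part of weight $-\beta$. We have $T(z_1)c(z_1)T(z_2)c(z_2)=T[z_1,z_2]c[z_1,z_2]$, which is antisymmetric in $\mathcal E_0$. So $Q_0^2=0$ there. The same computation shows that
$$\iota(\Phi)=\frac1{k!}\operatorname{CT}\,\Phi(z)c[z],\qquad \Phi\in K^k(\beta),$$
is a map of complexes from $K(\beta)$ to $(\mathcal E_0(\beta),[Q_0,\cdot])$. Symmetrically we have $\iota':K'(\beta)\to\mathcal E_0(\beta)$.

**3.2. Proposition:** The maps $\iota$ and $\iota'$ are quasiisomorphisms.

**Proof.** We treat $\iota$. Let $\mathcal O$ be the ring of polynomials in $s_{i,n}$, $n\ne0$, and $s_{i,0}^{\pm1}$. For $\gamma\in\mathbb Z^I$ put
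$$V_\gamma=\epsilon^\gamma\prod_is_{i,0}^{N_i}\;\exp\Bigl(\sum_{n>0}\frac{s_n\cdot b_{-n}}n\Bigr)\exp\Bigl(-\sum_{n>0}\frac{s_{-n}\cdot g_nb_n}n\Bigr).$$
The matrix entries of $V_\gamma$ form a basis of $\mathcal O$, by triangularity and the invertibility of $g_n$. So operators of charge $\gamma$ on $\mathcal G$ correspond to linear functionals on $\mathcal O$.

Take matrix coefficients of $T[w]T'[w']V_\gamma$, where $\gamma=\operatorname{wt}w+\operatorname{wt}w'+\beta$. They identify $\mathcal E_0(\beta)$ with the dual of the degree zero part of the space of $\mathcal O$-valued Laurent polynomials $\varphi(w;w')$, symmetric in each list. The two summands of $Q_0$ make this space a first quadrant bicomplex, graded by the lengths of $w$ and $w'$. Both differentials preserve the degree, so we may compute homology in all degrees at once.

Consider the differential coming from $T'c'$. Fix $\mu=\operatorname{wt}w+\beta$. Normally ordered multiplication by $T'(y)c'(y)$ appends $y$ to $w'$ and preserves the coordinates
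$$\sigma_n=s_n-g_n^{-1}p_n(w')\quad(n\neq0),\qquad \sigma_{i,0}=s_{i,0}\Big/\prod_{w'_b\text{ of colour }i}w'_b .$$
We have $s_n+a'_np_n(w')=\sigma_n+p_n(w')$. So for $y$ of colour $i$ the contractions on the left and on the right combine to $(y|w')D_i(y)$, where
$$D_i(y)=y^{\mu_i}\exp\Bigl(-\sum_{n>0}\frac{\sigma_{i,n}y^{-n}}n\Bigr)-(-1)^{\mu_i}\sigma_{i,0}\exp\Bigl(-\sum_{n>0}\frac{\sigma_{i,-n}y^{n}}n\Bigr).$$
Multiply $\varphi$ by $\mathsf v(w')$ and absorb the signs of the $\epsilon_i$. It becomes antisymmetric in $w'$, and the differential becomes the contraction of one variable of $w'$ with $D$. This is the Koszul complex of the coefficients of all the $D_i(y)$.

The nonconstant coefficients of the two exponentials are free polynomial generators of $\mathcal O$ over $\mathbb C[\sigma_{i,0}^{\pm1}]$. If some $\mu_i<0$, the constant term of $D_i$ is a unit, and the complex is acyclic.

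If $\mu\in P_+$, the coefficients form a regular sequence. Those at $y^j$, $j\ne0$, successively eliminate generators. The constant term identifies $\sigma_{i,0}$, up to sign, with the $\mu_i$-th coefficient of the first exponential. The quotient is the ring of symmetric Laurent polynomials in a list $z$ of weight $\mu$, with $\sigma_n=p_n(z)$ and $\sigma_{i,0}$ the product of the entries of colour $i$.

Thus the homology sits at $w'=\emptyset$, and the substitution just described turns $V_\mu$ into $\pm c[z]/\mathsf v(z)$. So the transpose of $\iota$ identifies this homology with $K_\bullet(\beta)$. The spectral sequence of the bicomplex finishes the proof. ∎

**3.3. Theorem:** Let $W$ be a PBW deformation of $Z$. There are a PBW deformation $W^\sharp$ of $Z'$ and an element $Q=Q_0+\text{lower terms}$ of $\mathcal E(W,W^\sharp)$, of ghost number one, with $Q^2=0$. The pair $(W^\sharp,Q)$ is unique up to equivalence of $W^\sharp$ and conjugation of $Q$ by an element $1+\text{lower terms}$.

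**Proof.** Define $\mathcal E(W,\Omega')$ as in 3.1. Grade it by ghost number minus homological degree, allowing infinite sums over ghost numbers. Put
$$\tilde Q_0=\operatorname{CT}\,T(z)c(z)+\sum_{k\ge1}\frac1{k!}\operatorname{CT}\,\xi'(z_1,\dots,z_k)\,c'[z_1,\dots,z_k].$$
By the definition of $d'_0$, we have $d'_0\tilde Q_0+\tilde Q_0^2=0$ in $\mathcal E(Z,\Omega')$. So $\mathsf d=d_0'+[\tilde Q_0,\cdot]$ is a differential there.

The projection $\mathcal E(Z,\Omega')\to\mathcal E_0$ is a quasiisomorphism. Its kernel is contractible for $d'_0$ by Lemma 2.2, and $[\tilde Q_0,\cdot]$ raises the ghost number, so the perturbation series converges.

For a derivation $\theta$ of $\Omega'$ put $\Theta(\theta)=\theta(\tilde Q_0)$. Applying $\theta$ to the equation for $\tilde Q_0$ gives $\mathsf d\Theta(\theta)=\Theta([d_0',\theta])$. After projection to $\mathcal E_0$, the map $\Theta$ is the composition of (2) with $\iota'$. By Proposition 3.2, it is bijective on $H^k$ for $k\ge2$.

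We construct $d'=d'_0+\dots$ and $\tilde Q=\tilde Q_0+\dots\in\mathcal E(W,\Omega')$ satisfying
$$d'^2=0,\qquad d'\tilde Q+\tilde Q^2=0.$$
Suppose both left sides lower heights by at least $h>0$. For $\operatorname{ht}\beta=h$ let $o$ and $\rho$ be their $\beta$-components. We use the identities
$$[d',d'^2]=0,\qquad \bigl(d'+[\tilde Q,\cdot]\bigr)(d'\tilde Q+\tilde Q^2)=d'^2\tilde Q .$$
They give $[d'_0,o]=0$ and $\mathsf d\rho=\Theta(o)$.

Adding $\beta$-components $\theta$ to $d'$ and $y$ to $\tilde Q$ changes $(o,\rho)$ by $([d_0',\theta],\,\Theta(\theta)+\mathsf dy)$. Since $\Theta$ is injective on $H^3$, we can make $o=0$. Then $\rho$ is closed. Since $\Theta$ is surjective on $H^2$, we can also make $\rho=0$.

Each letter and each matrix entry is modified finitely many times. In the limit put $W^\sharp=H_0(\Omega',d')$, and let $Q$ be the image of $\tilde Q$.

Now let $(W'',Q'')$ be another pair. Take $\phi:\Omega'\to W''$ as in Lemma 2.5. Suppose that $\phi d'$ and $\phi(\tilde Q)-Q''$ lower heights by at least $h$. Denote their $\beta$-components by $\Phi$ and $y$, where $\operatorname{ht}\beta=h$. Applying $\phi$ to the equation for $\tilde Q$ and using $Q''^2=0$ gives $\iota'(\Phi)+[Q_0,y]=0$.

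By Proposition 3.2, $\Phi$ is a coboundary, and a change of $\phi$ makes it zero. Then $y=\iota'(\Psi)+[Q_0,x]$ for a cocycle $\Psi\in K'^1(\beta)$. We remove the first term by changing $\phi$ and the second by conjugating $Q''$. In the limit, Lemma 2.5(iii) gives the required equivalence. ∎

**3.4. Definition:** For a $W$-module $M$ and a $W^\sharp$-module $M'$, let $\mathcal C(M,M')$ be the degree zero part of $M\otimes M'\otimes\mathcal G$, with differential $Q$. Its cohomology, graded by ghost number, is the *semiinfinite cohomology* $H^{\frac\infty2+\bullet}(M,M')$.

The other degrees are obtained by shifting $M$. Note that $(W^\sharp)^\sharp$ is equivalent to $W$, by symmetry and uniqueness.

## 4. Duality for Verma modules

In this section primes also denote objects attached to $W^\sharp$.

**4.1.** Let $R$ be the quotient of the degree zero part of $W$ by the elements of positive depth. It is filtered by height, and $\operatorname{gr}R$ is the polynomial ring in the $T_{i,0}$.

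Let $\mathcal M_d$ be the category of modules vanishing in degrees $<d$. For $m\ge d$ let $\Pi^d_m$ be the quotient of $W$ by the elements of depth $>m-d$, with $1$ placed in degree $m$. It represents the functor $M\mapsto M_m$ on $\mathcal M_d$, so it is projective there. Put $\Pi^d_m=0$ for $m<d$.

For an $R$-module $E$ define the Verma and coVerma modules by
$$\Delta_d(E)=\Pi^d_d\otimes_RE,\qquad \nabla_d(E)_m=\operatorname{Hom}_R\bigl((\Pi^d_m)_d,E\bigr).$$
For $M\in\mathcal M_d$ we have $\operatorname{Hom}(M,\nabla_d(E))=\operatorname{Hom}_R(M_d,E)$.

An ordered word is a product $x^-x^0x^+$ of words in negative, zero and positive modes, and its depth is $-\deg x^+$. Hence $\Pi_d^d$ is a free right $R$-module on the words $x^-$. Likewise $(\Pi^d_m)_d$ is a free left $R$-module on the words $x^+$ of degree $d-m$. Comparing bases gives an exact sequence
$$0\to\Delta_d\bigl((\Pi^d_m)_d\bigr)\to\Pi^d_m\to\Pi_m^{d+1}\to0.\tag{4}$$

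Let $\mathcal F$ be the category of modules with a finite filtration by modules $\Delta_n(E)$, $\dim E<\infty$.

**4.2. Lemma:** The complex $\mathcal C(\nabla_n(E),\Delta'_{n'}(E'))$ is acyclic if $n+n'\ne0$.

**Proof.** Filter $\Delta'$ by $\operatorname{ht}x^-$, filter $\nabla$ by $-\operatorname{ht}x^+$, and filter $\mathcal G$ by height. This gives a finite filtration of the complex. On the associated graded complex the differential is $Q_0$, and the zero modes act trivially on $E$ and $E'$. So we may assume that $W=Z$, $W^\sharp=Z'$, and that $E,E'$ are one-dimensional with zero action.

The module $\Delta'$ is then the polynomial ring in variables $x_{i,m}$, $m>0$. To see this, put $x(z)=\sum_mx_{i,m}z^m$. For $n>0$ let $\pi_{j,n}$ be the derivation with $\pi_{j,n}x_{i,m}=\delta_{ij}x_{i,m-n}$, where $x_{i,m}=0$ for $m\le0$. The fields $T'(z)=x(z)e_+(a'\pi)$ satisfy the exchange relations, and $T'[w]\cdot1=\prod x(w_b)$. So they define the Verma module.

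By transposition, $\nabla$ is another polynomial ring, on which $T(z)=e_-(-a\pi)\,\partial(z)$. Here $\partial(z)=\sum_{m>0}\partial_{i,m}z^{-m}$ consists of the partial derivatives. The commuting operators $\pi_{j,-n}$ satisfy $[\partial(z),\pi_{j,-n}]=\delta_{ij}z^{-n}\partial(z)$.

Conjugate successively by
$$\exp\sum_{n>0}\frac{\pi_{-n}\cdot a_nb_n}n,\qquad\exp\sum_{n>0}\frac{b_{-n}\cdot a'_n\pi_n}n,\qquad\exp\sum_{n>0}\frac{\pi_{-n}\cdot a'_n\pi_n}n .$$
The exponents are locally nilpotent and preserve the total degree. Using $a+g=a'+g^{-1}=1$ and $g^{-1}a=-a'$, we find that the pair $(Tc,\ T'c')$ becomes in turn
$$\bigl(\partial\, c^0,\ \ x\,\epsilon_iz^{N_i}e_-(g^{-1}b-a'\pi)\,e_+(b+a'\pi)\bigr),$$
$$\bigl(\partial\, c^0e_+(-a'\pi),\ \ x\,e_-(-a'\pi)\,c^0\bigr),\qquad\qquad(\partial\, c^0,\ \ x\,c^0).$$
So $Q_0$ is conjugate to $\sum_{i,\,m>0}(\partial_{i,m}c^0_{i,-m}+x_{i,m}c^0_{i,m})$.

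By the boson–fermion correspondence, we obtain a tensor product of polynomial de Rham complexes, Koszul complexes and the exterior algebra on the $c^0_{i,0}$. Its cohomology lies in the lowest degree, which is $n+n'$. ∎

**4.3. Theorem:** There is an exact antiequivalence $\mathbb D:\mathcal F'\to\mathcal F$. It takes $\Delta'_{-n}(E')$ to a module $\Delta_n(E)$ with $\dim E=\dim E'$. For $X'\in\mathcal F'$ and every $W$-module $M$,
$$H^{\frac\infty2+k}(M,X')=\operatorname{Ext}^k_W(\mathbb DX',M).$$
The right side is computed in $\mathcal M_d$ for any sufficiently small $d$.

**Proof.** On $\mathcal M_d$ we have $\mathcal C(M,X')=\bigoplus_{m\ge d}M_m\otimes(X'\otimes\mathcal G)_{-m}$. This is a finite sum with finite-dimensional multiplicities. By the Yoneda lemma it equals $\operatorname{Hom}(\Pi^d(X'),M)$ for a bounded complex $\Pi^d(X')$ of finite sums of the $\Pi^d_m$. This complex is an exact contravariant functor of $X'$.

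Let $X'=\Delta'_{-n}(E')$ and $d\le n$. By (4), the kernel of $\Pi^d(X')\to\Pi^{d+1}(X')$ is $\Delta_d(L^d)$, where $L^d=\Pi^d(X')_d$ is a complex of free $R$-modules. Moreover,
$$\operatorname{Hom}_R(L^d,E)=\mathcal C(\nabla_d(E),X').$$
For $d<n$, Lemma 4.2 applied to an injective cogenerator $E$ shows that $L^d$ is acyclic. Hence $\Pi^d(X')$ is quasiisomorphic to $\Pi^n(X')=\Delta_n(L^n)$.

The degree zero part of $\mathcal G$ is $\bigwedge\mathbb C^I$, so $L^n=R\otimes E'^*\otimes(\bigwedge\mathbb C^I)^*$. For the height filtration, $\operatorname{gr}L^n$ is $E'^*$ tensored with the Koszul complex of the $T_{i,0}$ in $\operatorname{gr}R$. Thus $L^n$ resolves an $R$-module $E$ of dimension $\dim E'$. So $\Pi^d(X')$ resolves $\Delta_n(E)$.

By exactness, for every $X'\in\mathcal F'$ and all small $d$ the complex $\Pi^d(X')$ is a projective resolution of a module $\mathbb DX'\in\mathcal F$. This module represents $H^{\frac\infty2+0}(\cdot,X')$, so it does not depend on $d$. This proves the formula for $\operatorname{Ext}$ and the exactness of $\mathbb D$.

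By symmetry we obtain $\mathbb D':\mathcal F\to\mathcal F'$, with
$$\operatorname{Hom}(\mathbb DX',X)=H^{\frac\infty2+0}(X,X')=\operatorname{Hom}(\mathbb D'X,X').$$
The identity of $\mathbb DX'$ gives a natural map $\eta:\mathbb D'\mathbb DX'\to X'$.

Let $X'=\Delta'_{n}(E')$ with $E'$ simple. Then $\eta$ is a nonzero map $\Delta'_n(E'')\to\Delta'_n(E')$ with $\dim E''=\dim E'$. It is induced by a nonzero map $E''\to E'$, so it is an isomorphism. The five lemma extends this to all of $\mathcal F'$. The other composition is treated in the same way. ∎

## 5. The algebra $W^\sharp$ for deformed W-algebras

**5.1.** Let $\mathfrak g$ be a simple Lie algebra with Cartan matrix $C$, so that $\alpha_j=\sum_iC_{ij}\omega_i$. Let $r_i$ be the coprime positive integers making $(r_iC_{ij})$ symmetric. We take for $P$ the weight lattice, for $\Gamma$ the monoid generated by the simple roots, and $\operatorname{ht}=2\rho^\vee$.

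Put $u_i=q^{r_i}t^{-1}$ and $v_i=q^{r_i}t$. Following [FR], set
$$C(q,t)_{ii}=u_i+u_i^{-1},\qquad C(q,t)_{ij}=\frac{q^{C_{ij}}-q^{-C_{ij}}}{q-q^{-1}}\quad(i\ne j).$$
We assume that none of $q,t,u_i,v_i$ is a root of unity, and that all the matrices $C(q^n,t^{\pm n})$ are invertible. This excludes countably many curves. For simply laced $\mathfrak g$ the second condition follows from the first.

Write $C_n=C(q^n,t^n)$ and
$$\Lambda_n=C(q^n,t^{-n})-C_n=\operatorname{diag}\bigl((q^{nr_i}-q^{-nr_i})(t^n-t^{-n})\bigr).$$
The matrix $\Lambda_nC_n$ is symmetric. Let $Z_{q,t}$ be the exchange algebra with
$$g_n=C(q^n,t^{-n})\,C_n^{-1},\qquad a_n=-\Lambda_nC_n^{-1}=-(C_n^{\mathsf T})^{-1}\Lambda_n .$$
The resulting $f$ is the structure function of the fields $Y_i(z)$ in [FR] and [BP]. Replacing $t$ by $1/t$ inverts $g_n$. Hence $Z'_{q,t}=Z_{q,1/t}$.

**5.2.** The next lemma holds for any exchange algebra. Let $\mu$ and $\mu-\beta$ lie in $P_+$. Consider the variety of pairs of unordered lists $(z;w)$ of weights $\mu$ and $\mu-\beta$. Let $X_{\mu,\beta}$ be the subscheme defined by the coefficients of
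$$(y|z)\bigl(E_\infty(y)-E_0(y)\bigr),\tag{5}$$
for all colours of $y$.

**Lemma:** If $X_{\mu,\beta}$ is empty whenever $|\mu|\le k$, then $H^k(K(\beta))=0$.

**Proof.** Let $F_j\subset K_\bullet(\beta)$ consist of the functions that vanish whenever $j+1$ of the $z_a$ coincide with $j+1$ of the $w_b$. For $\varphi\in F_j$ and a list $y$ of length $j$ we have
$$\varphi(y,z;y,w)=(z|w)(z|y)\,\psi(y;z;w).$$
Here $\psi$ is a Laurent polynomial, antisymmetric in $y$ and in $z$, and symmetric in $w$. The map $\varphi\mapsto\psi$ has kernel $F_{j-1}$.

This map is onto. A preimage of $\psi$ is given by Lagrange interpolation:
$$\sum_{A,B}\pm\,\psi(z_A;z_{\bar A};w_{\bar B})\,(z_{\bar A}|w)\,\frac{(z_A|w_{\bar B})}{(w_B|w_{\bar B})}.$$
The sum runs over sublists of length $j$ with $\operatorname{wt}z_A=\operatorname{wt}w_B$. Bars denote complements, and the sign is that of the shuffle. The sum is symmetric in $w$, so its simple poles cancel. It lies in $F_j$, and only one term survives on each locus $z_A=w_B$.

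By (3), $\partial F_j\subset F_{j-1}$. The series $E_\infty,E_0$ do not depend on coinciding pairs of variables. So the induced differential contracts one of the variables $y$ with the series (5), up to sign.

Thus $K_\bullet(\beta)$ has a filtration, finite in each degree, whose graded pieces are Koszul complexes for the equations of the $X_{\mu,\beta}$. The piece indexed by $\mu$ lies in degrees $\ge|\mu|$. It is acyclic if $X_{\mu,\beta}$ is empty. ∎

**5.3.** Let $w^{(i)}$ be the list that contains, for each $j\ne i$, the $m=-C_{ji}$ points $q^{m-1},q^{m-3},\dots,q^{1-m}$ of colour $j$. Write $\boldsymbol\delta(x)=\sum_{n\in\mathbb Z}x^n$. For $z_1,z_2$ of colour $i$ put
$$\Phi_i(z_1,z_2)=\boldsymbol\delta(u_i^2z_2/z_1)\,T[u_iz_2w^{(i)}]-\boldsymbol\delta(u_i^2z_1/z_2)\,T[u_iz_1w^{(i)}].$$

**Proposition:** Consider the exchange algebra $Z_{q,t}$.

(i) If $\beta\in\Gamma\setminus0$ is not a simple root, then $H^k(K(\beta))=0$ for $k\le3$.

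(ii) $K^0(\alpha_i)=K^1(\alpha_i)=0$, and $H^2(K(\alpha_i))$ is one-dimensional, spanned by $\Phi_i$.

**Proof.** Take a point of $X_{\mu,\beta}$, and let $y$ have colour $i$. The series $(y|z)E_\infty(y)$ has the form $y^{\mu_i}(1+O(y^{-1}))$. The series $(y|z)E_0(y)$ is a power series in $y$ with nonzero constant term. They are equal, so both equal $(y|x)$ for some list $x$ of weight $\mu$. In each colour, $x$ and $z$ have the same product.

Taking logarithms gives $p_n(z)-p_n(x)=a_n(p_n(z)-p_n(w))$. Equivalently,
$$C_n^{\mathsf T}\bigl(p_n(z)-p_n(x)\bigr)=\Lambda_n\bigl(p_n(w)-p_n(z)\bigr),\qquad n>0.\tag{6}$$

(i) The sequences $n\mapsto\zeta^n$ are linearly independent. So (6) comes from an identity in $\mathbb Z[\mathbb C^\times]^I$. Since $q,t$ are not roots of unity, there is a homomorphism $\chi:\mathbb C^\times\to\mathbb Q$ with $\chi(q)\chi(t)\ne0$. Apply the ring homomorphism $\zeta\mapsto e^{\varepsilon\chi(\zeta)}$, with values in $\mathbb Q[\varepsilon]/(\varepsilon^3)$.

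The deformed Cartan matrix becomes $C+O(\varepsilon)$, which is invertible. The matrix $\Lambda$ becomes $4\chi(q)\chi(t)\varepsilon^2\operatorname{diag}(r_i)$. Write $\beta=\sum\beta_i\alpha_i$, and use $\operatorname{diag}(r_i)\,C=C^{\mathsf T}\operatorname{diag}(r_i)$. For each colour $i$ we obtain
$$\sum_{a=1}^{\mu_i}\bigl(e^{\varepsilon\chi(z_{i,a})}-e^{\varepsilon\chi(x_{i,a})}\bigr)=-4\chi(q)\chi(t)\,r_i\beta_i\,\varepsilon^2 .$$
If $\mu_i\le1$, the vanishing of the linear term forces the whole left side to vanish. So $\beta_i\ne0$ implies $\mu_i\ge2$.

Now let $|\mu|\le3$. Then $\beta=\beta_i\alpha_i$ for a single $i$. Since $\mu-\beta\in P_+$, we get $2\beta_i\le\mu_i\le3$. Thus $\beta=\alpha_i$. For all other $\beta$, Lemma 5.2 applies.

(ii) The condition $\mu-\alpha_i\in P_+$ forces $\mu_i\ge2$. This gives the first assertion. It also shows that only $\mu=2\omega_i$ occurs in $K_2(\alpha_i)$. By the proof of Lemma 5.2, $H_2$ is the free module generated by $z_1-z_2$ over the coordinate ring of $X=X_{2\omega_i,\alpha_i}$.

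Equation (6) holds in this ring. Write $u=u_i$, $v=v_i$, $U=u+u^{-1}$ and $V=v+v^{-1}$. The $i$-th component of (6) reads
$$(u^n+u^{-n})(x_1^n+x_2^n)=(v^n+v^{-n})(z_1^n+z_2^n).$$
For $n=1$ it gives $z_1+z_2=U\zeta$ and $x_1+x_2=V\zeta$, for some $\zeta$. Since $x_1x_2=z_1z_2$, the case $n=2$ gives $(U^2-V^2)(\zeta^2-z_1z_2)=0$. Our assumptions imply $U\neq0$ and $U^2\ne V^2$. Hence $z_1z_2=\zeta^2$.

The other components of (6) express the power sums of $w$ through $\zeta$. So $X$ is a closed subscheme of the reduced curve
$$(z;w)=\zeta\cdot(u,u^{-1};w^{(i)}),\qquad\zeta\in\mathbb C^\times.$$

Conversely, on this curve $p_n(z)-p_n(w)$ is $\zeta^n$ times the $i$-th column of $C_n$, for all $n\ne0$. Hence $E_\infty=E_0=1$ in the colours $j\ne i$. In colour $i$ both series are expansions of
$$\frac{(y-v\zeta)(y-v^{-1}\zeta)}{(y-u\zeta)(y-u^{-1}\zeta)}.$$
So $X$ is the whole curve, and $H_2=(z_1-z_2)\,\mathbb C[\zeta^{\pm1}]$. Its degree zero part is one-dimensional. Evaluation at $\zeta=1$ is nonzero on it, and this functional is a multiple of $\Phi_i$. ∎

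Let $W$ be a PBW deformation of $Z_{q,t}$. By Lemma 2.5 with $d=d_0$, the $\alpha_i$-component of the right side of (1) is a cocycle. So it equals $\kappa_i\Phi_i$ for a unique number $\kappa_i$.

**5.4. Theorem:** Let $\mathfrak g$ be any simple Lie algebra, and let $q,t$ be as in 5.1.

(i) For every $\kappa\in\mathbb C^I$ there is a PBW deformation of $Z_{q,t}$ with constants $\kappa_i$. It is unique up to equivalence. The deformations with all $\kappa_i\ne0$ become equivalent after rescaling the generators. Denote the resulting algebra by $W_{q,t}(\mathfrak g)$.

(ii) $W_{q,t}(\mathfrak g)^\sharp\cong W_{q,1/t}(\mathfrak g)$.

(iii) The algebra $R$ of $W_{q,t}(\mathfrak g)$ is the polynomial ring in the $T_{i,0}$.

**Proof.** (i) Using (2), choose cycles $d_{\alpha_i}\in\operatorname{Der}^2(\alpha_i)$ that contribute $\kappa_i\Phi_i$ to (1). For the remaining $\beta$ we must solve
$$[d_0,d_\beta]=-\tfrac12\sum_{\beta'+\beta''=\beta}[d_{\beta'},d_{\beta''}],\qquad\beta',\beta''\in\Gamma\setminus0 .$$
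By induction on height the right side is a cycle. Its class lies in $H^3(K(\beta))$, which is zero by Proposition 5.3. So $d$ exists, and $H_0(\Omega,d)$ is the required deformation.

Let $W$ be another deformation with the same constants. We construct an equivalence by Lemma 2.5. The obstructions at the simple roots vanish because the constants agree. The other obstructions lie in $H^2(K(\beta))=0$.

Rescaling the $T_j$ by numbers $s_j$ multiplies $\kappa_i$ by $\prod_js_j^{C_{ji}}$. This action is transitive on $(\mathbb C^\times)^I$, since $C$ is invertible.

(ii) By Theorem 3.3, $W^\sharp$ is a PBW deformation of $Z_{q,1/t}$. Let $\kappa_i'$ be its constants. The part of weight $-\alpha_i$ of the equation $Q^2=0$ is
$$\kappa_i\,\iota(\Phi_i)+\kappa'_i\,\iota'(\Phi'_i)+[Q_0,Q_{\alpha_i}]=0 .$$
The class of $\iota(\Phi_i)$ is nonzero by Propositions 3.2 and 5.3. Hence $\kappa_i\ne0$ forces $\kappa'_i\ne0$. Now apply (i) with $1/t$ in place of $t$.

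(iii) Reversing words and substituting $T_{i,n}\mapsto T_{i,-n}$ is an antiautomorphism of $\mathcal T$. It takes $T[w_1,\dots,w_m]$ to $T[w_m^{-1},\dots,w_1^{-1}]$. The list $w^{(i)}$ is stable under inversion, so this antiautomorphism takes a PBW deformation to one with the same constants.

By (i), $W$ therefore has an antiautomorphism $T_{i,n}\mapsto T_{i,-n}+\text{lower terms}$. It induces an antiautomorphism of $R$ that is the identity on $\operatorname{gr}R$.

Suppose $R$ is not commutative. Let $h$ be the least drop in height under the commutator. Then the commutator induces a nonzero bracket of height $-h$ on $\operatorname{gr}R$. The antiautomorphism shows that this bracket equals its negative, a contradiction. ∎

**5.5. Corollary:** For every simple $\mathfrak g$ there is a BRST operator for $W_{q,t}(\mathfrak g)\otimes W_{q,1/t}(\mathfrak g)$, with one ghost for each simple root. The categories of modules with finite Verma flags over these two algebras are antiequivalent, and
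$$\mathbb D\Delta'_{-n}(\lambda')=\Delta_n(\lambda).$$
The correspondence of highest weights is a polynomial automorphism of $\mathbb C^I$.

**Proof.** Only the last assertion is new. Apply $Q$ to the product of the two highest weight vectors and the ghost vacuum. Its components are $\lambda_i+\lambda_i'+\text{terms of lower weight}$. By Theorem 4.3, $\lambda$ corresponds to $\lambda'$ exactly when they all vanish. These equations are triangular with respect to height. ∎

**5.6.** We now compare with the free field construction. Let $Y_i(z)$ and $A_i(z)$ be the fields of [FR], of weights $\omega_i$ and $\alpha_i$, in the completed Heisenberg algebra. Put $S_i(z)=\,:\!Y_i(z)A_i(z/u_i)^{-1}\!:$.

**Proposition:** Let $\tilde T_i=Y_i+S_i+\cdots$ be fields in which the omitted terms have finitely many weights, all lower than $\omega_i$ and different from $\omega_i-\alpha_i$. If the $\tilde T_i$ satisfy relations of the form (1), they topologically generate an algebra isomorphic to $W_{q,t}(\mathfrak g)$.

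**Proof.** The assignment $T[w]\mapsto\,:\!Y(w_1)\cdots Y(w_m)\!:$ embeds $Z_{q,t}$ in the Heisenberg algebra. Indeed, the coefficients of the oscillator monomials on the right are products of power sums $p_n(w)$, $n\neq0$, and these span all symmetric Laurent polynomials. So a nonzero series in ordered twisted words in the $\tilde T_i$ has a nonzero part of maximal height. This proves the PBW property.

The contraction of $Y_i(z_1)$ with $S_i(z_2)$, multiplied by $f$, is in either order an expansion of
$$\frac{(1-v_ix)(1-x/v_i)}{(1-u_ix)(1-x/u_i)},\qquad x=\frac{z_2}{u_iz_1}.$$
The pole at $z_2=u_i^2z_1$ has nonzero residue. It contributes a nonzero term of weight $2\omega_i-\alpha_i$ to (1), and no other term of that weight has the same support. Thus $\kappa_i\ne0$, and Theorem 5.4(i) applies. ∎

For $\mathfrak{sl}_N$, Odake [O] proves closed quadratic relations for the fundamental fields. Written with his normal ordering, they have the form (1). So $W_{q,t}(\mathfrak{sl}_N)$ is the deformed $W_N$ algebra of [AKOS], whose parameters are our $q^2$ and $t^2$. Commutation relations for the algebras of rank two are listed in [BP].

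**5.7. Example:** For $\mathfrak{sl}_2$, relation (1) has right side $\kappa\Phi_1$ and defines the deformed Virasoro algebra. With $u=q/t$ and $v=qt$ we have $g_n=(v^n+v^{-n})/(u^n+u^{-n})$. Therefore
$$\frac{c[u\zeta,\zeta/u]}{u-u^{-1}}=\frac{c'[v\zeta,\zeta/v]}{v-v^{-1}},\qquad Q_0^2=\operatorname{CT}_\zeta\bigl(\kappa\,c[u\zeta,\zeta/u]+\kappa'c'[v\zeta,\zeta/v]\bigr).$$
So $Q_0$ itself is the BRST operator, once the generators are scaled so that $\kappa(u-u^{-1})+\kappa'(v-v^{-1})=0$.

For $t=q^x$ and $q\to1$, the deformed Virasoro algebra tends to the Virasoro algebra of central charge $13-6(x+x^{-1})$ [SKAO]. The duality $t\mapsto1/t$ thus deforms the condition that the two central charges add up to $26$.
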